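# Wasserstein Barycenters from Sampled Distributions: Minimax Rates and Adaptation

Claude

*Autonomous unpublished manuscript*

**Abstract.** We consider estimation of the Wasserstein barycenter of a population of probability distributions, when $n$ distributions are drawn from the population and each is seen only through $m$ observations. For distributions on $[0,1]$ whose barycenter has a quantile function of smoothness $\alpha\ge1/2$, we show that the minimax risk in squared Wasserstein distance is of order
$$
n^{-1}+(m\log n)^{-\alpha}+m^{-2\alpha}
$$
for all $n$ and $m$. The case $\alpha=1/2$ imposes no assumption on the population. A single estimator without tuning parameters attains this rate for every $\alpha$. On the whole line, under a second moment condition, the rate has $\log(e+n/m^{\alpha})$ in place of $\log n$. In dimension $d\ge2$, with regular transport maps, the rate is $n^{-1}+m^{-2/d}$ up to logarithmic factors, so pooling does not remove the curse of dimensionality in $m$. The analysis on the line carries the inverse problem approach of Cai and Li (2026) from discretized functional regression to order statistics.

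## 1 Introduction

The Wasserstein barycenter (Agueh and Carlier, 2011) is the standard notion of a mean for data whose units are probability distributions. It underlies the registration of point processes (Panaretos and Zemel, 2016) and regression with distributional responses (Petersen and Müller, 2019). If $n$ distributions are observed completely, their barycenter estimates the population barycenter with squared error of order $n^{-1}$. This is elementary on the line, and it holds in higher dimensions under regularity conditions (Le Gouic et al., 2023).

In practice a distribution is almost never observed completely. The data are
$$
X_{i1},\dots,X_{im}\mid\mu_i\ \overset{\rm iid}{\sim}\ \mu_i,\qquad \mu_1,\dots,\mu_n\ \overset{\rm iid}{\sim}\ P,
$$
and the target is the barycenter of $P$. How does the best possible error depend on $n$ and $m$ together? In particular, how large must $m$ be for the rate $n^{-1}$ to survive?

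The available answers are sufficient conditions. On a bounded interval, Panaretos and Zemel (2016) obtain a squared error of order $n^{-1}+m^{-1/2}$, with Poisson sample sizes of mean $m$. Bigot et al. (2018) obtain $n^{-1}+m^{-1}$ under an integrability condition on the barycenter. They also prove a minimax lower bound, but it is of order $n^{-1}$ and does not involve $m$. These results leave open whether the terms in $m$ are necessary, and whether many small samples can compensate for the absence of large ones.

Our starting point is the work of Cai and Li (2026) on functional linear regression with discretely observed curves. They analyze discretization inside a diagonal inverse problem, pooling coefficients over subjects and then dividing by eigenvalues. The risk contains a dense term, a sampling term amplified by this division, and grid terms that no number of subjects can reduce.

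Barycenter estimation looks like mean estimation, but on the line it has the same structure. The ranks $1,\dots,m$ form a grid common to all units. The expected order statistics are the image of the barycenter's quantile function under a known operator of rank $m$. We invert this operator and show that both the resulting sampling term and the grid term are unavoidable.

**Table 1.** Terms of the minimax risk. The last row holds up to logarithmic factors and the others up to constants.

| Setting | Dense (I) | Sampling (II) | Grid (III) | Rate $n^{-1}$ if and only if |
|---|---|---|---|---|
| $[0,1]$, no assumption | $n^{-1}$ | $(m\log n)^{-1/2}$ | $m^{-1}$ | $m\gtrsim n^2/\log n$ |
| $[0,1]$, smoothness $\alpha$ | $n^{-1}$ | $(m\log n)^{-\alpha}$ | $m^{-2\alpha}$ | $m\gtrsim n^{1/\alpha}/\log n$ |
| $\mathbb R$, smoothness $\alpha$ | $n^{-1}$ | $\{m\log(e+n/m^\alpha)\}^{-\alpha}$ | $m^{-2\alpha}$ | $m\gtrsim n^{1/\alpha}$ |
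| $[0,1]^d$, regular maps | $n^{-1}$ | $m^{-2/d}$ | | $m\gtrsim n^{d/2}$ |

The integrability condition of Bigot et al. corresponds to the third row with $\alpha=1$. Their requirement $m\gtrsim n$ is therefore necessary, while their upper bound can be improved whenever $m\to\infty$ and $m=o(n)$. For smoother barycenters the improvement is polynomial, and $m\asymp n^{1/\alpha}$ suffices even if the individual distributions are discrete.

The lower bounds need an additional construction, because they must also hold when every individual density is smooth and nearly uniform. We place a fine oscillation at a fixed location and move a small random amount of mass from one side of it to the other. This shifts the quantile levels at which the oscillation occurs. The barycenter then depends on a high frequency of the law of the shift, while the data reveal only its low moments. Repeating the construction radially in many balls gives the result in higher dimensions.

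### 1.1 Related work

Le Gouic and Loubes (2017) and Zemel and Panaretos (2019) prove consistency of empirical barycenters in general dimension. Chewi et al. (2020) give a variance inequality, and Carlier, Delalande and Mérigot (2024) give Hölder stability bounds. Zhou and Müller (2024) study regression with empirical measures as responses. Peng et al. (2026) reduce the bias caused by small samples on the line through binomial mixtures, and study pointwise consistency and asymptotic normality.

When every $\mu_i$ is supported on $\{0,1\}$, our problem becomes estimation of a binomial mixing distribution. For that problem, under $W_1$ loss, Tian, Kong and Valiant (2017) and Vinayak et al. (2019) found the rates $m^{-1}$ and $(m\log n)^{-1/2}$ in certain ranges of $m$. They are the precedent for the first row of Table 1. Outside this special case we know of no minimax lower bound for barycenters that depends on $m$.

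Joint rates in $(n,m)$ are known for functional means (Cai and Yuan, 2011) and for functional linear regression (Cai and Li, 2026; Yan and Yao, 2026). Our sampling scheme also appears in distribution regression (Szabó et al., 2016; Bachoc et al., 2023), where the target is a regression function.

Several of our tools are classical. The coefficient estimators are rescaled sample L-moments (Sillitto, 1969; Hosking, 1990), and the eigenvalues are those of the Bernstein–Durrmeyer operator (Derriennic, 1981). Priors with matching moments go back to Lepski, Nemirovski and Spokoiny (1999) and Cai and Low (2011). The upper bound for $d\ge2$ uses the stability argument of Manole et al. (2024).

### 1.2 Organization of the paper

Section 2 defines the model and the parameter spaces. Section 3 treats the line, Section 4 treats higher dimensions, and Section 5 gives an extension and the remaining questions. The appendices contain the proofs.

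Throughout, $n\ge2$ and $m\ge1$. The norm and inner product of $L^2(0,1)$ are $\|\cdot\|$ and $\langle\cdot,\cdot\rangle$. On $\mathbb R^m$ we use $\langle z,z'\rangle_m=m^{-1}\sum_jz_jz_j'$. Constants in $\lesssim$, $\gtrsim$ and $\asymp$ depend only on the parameters of the class under consideration.

## 2 Problem Formulation

Let $P$ be the law of a random probability measure $\mu$ on $\mathbb R^d$ with $\mathbb E\int|x|^2d\mu<\infty$. Its barycenter $\nu_P$ minimizes $\nu\mapsto\mathbb EW_2^2(\nu,\mu)$, where $W_2$ is the quadratic Wasserstein distance. The minimax risk over a class $\mathcal C$ is
$$
\mathcal R_{n,m}(\mathcal C)=\inf_{\hat\nu}\sup_{P\in\mathcal C}\mathbb EW_2^2(\hat\nu,\nu_P),
$$
where $\hat\nu$ ranges over all estimators based on $(X_{ij})$.

On the line, write $Q_\mu$ for the quantile function of $\mu$. Then $W_2(\mu,\nu)=\|Q_\mu-Q_\nu\|$, and $\nu_P$ has quantile function $\bar Q=\mathbb EQ_\mu$. Let $(e_k)_{k\ge0}$ be the orthonormal Legendre polynomials on $[0,1]$, and put
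$$
\theta_k=\langle\bar Q,e_k\rangle,\qquad \mathcal T_K(f)=\sum_{k\ge K}\langle f,e_k\rangle^2 .
$$
For $\alpha\ge1/2$ and $R>0$, our smoothness condition is
$$
\mathcal T_K(\bar Q)\le R^2K^{-2\alpha}\quad\text{for all }K\ge1. \tag{1}
$$
We consider three classes.

- $\mathcal P_\alpha(R,\sigma)$, with $\sigma>0$, consists of the laws satisfying (1) and $\mathbb EW_2^2(\mu,\nu_P)\le\sigma^2$.
- $\mathcal B_\alpha(R)$ consists of the laws satisfying (1) under which $\mu$ is supported in $[0,1]$.
- $\mathcal S_\alpha(\epsilon)$, with $\alpha\ge1$ and $0<\epsilon\le1/2$, consists of the laws under which $\mu$ is supported in $[0,1]$ and $\|Q_\mu-\mathrm{id}\|_{C^\alpha}\le\epsilon$ almost surely.

The first two classes require smoothness of the barycenter only. In the third, every individual has a nearly uniform density of smoothness $\alpha-1$. Jackson's theorem gives $\mathcal S_\alpha(\epsilon)\subset\mathcal B_\alpha(R)$ for some $R=R(\alpha)$.

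Condition (1) covers the earlier settings. By Lemma A.2, $\mathcal B_{1/2}(2)$ contains every population of distributions on $[0,1]$. The condition of Bigot et al. (2018) is finiteness of
$$
J_2(\nu_P)=\int_0^1u(1-u)\bar Q'(u)^2\,du,
$$
and by (A.1) below, $J_2(\nu_P)\le R^2$ implies (1) with $\alpha=1$.

## 3 Distributions on the Line

### 3.1 Oracle Estimator

Sort each sample as $X_{i(1)}\le\dots\le X_{i(m)}$ and average over units:
$$
Z_j=\frac1n\sum_{i=1}^nX_{i(j)},\qquad j=1,\dots,m.
$$
Let $\psi_0,\dots,\psi_{m-1}$ be the orthonormal polynomials in $j$ for $\langle\cdot,\cdot\rangle_m$. Both $\psi_k$ and $e_k$ are taken with positive leading coefficients. Define
$$
\lambda_k=\prod_{l=1}^k\frac{m-l}{m+l}.
$$
This sequence decreases from $\lambda_0=1$ and vanishes for $k\ge m$. Lemma A.1 shows that
$$
\hat\theta_k=\lambda_k^{-1/2}\langle Z,\psi_k\rangle_m,\qquad 0\le k<m,
$$
is unbiased for $\theta_k$ under every $P$.

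For $\tau\in(0,1)$, project $\sum_{k:\lambda_k\ge\tau}\hat\theta_ke_k$ in $L^2(0,1)$ onto the cone of nondecreasing functions. Let $\tilde\nu_\tau$ be the distribution with the resulting quantile function.

**Theorem 3.1 (Oracle upper bound).** Uniformly over $P\in\mathcal P_\alpha(R,\sigma)$ and $\tau\in(0,1)$,
$$
\mathbb EW_2^2(\tilde\nu_\tau,\nu_P)\lesssim\frac1{n\tau}+\{m\log(1/\tau)\}^{-\alpha}+m^{-2\alpha}.
$$
With $\Lambda=e+nm^{-\alpha}$ and $\tau=\Lambda^{-1/2}$, the right side is at most a constant times
$$
n^{-1}+(m\log\Lambda)^{-\alpha}+m^{-2\alpha}.
$$

The proof is in Appendix B. Since $\lambda_k$ behaves like $e^{-k^2/m}$, about $\sqrt m$ coefficients can be estimated without amplification. Additional units increase this number only logarithmically, and never beyond $m$.

### 3.2 Lower Bound

**Theorem 3.2 (Lower bounds on the line).** For $\alpha\ge1/2$,
$$
\mathcal R_{n,m}(\mathcal P_\alpha(R,\sigma))\gtrsim n^{-1}+(m\log\Lambda)^{-\alpha}+m^{-2\alpha},
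$$
$$
\mathcal R_{n,m}(\mathcal B_\alpha(R))\gtrsim n^{-1}+(m\log n)^{-\alpha}+m^{-2\alpha}.
$$
For $\alpha\ge1$, the second bound also holds for $\mathcal S_\alpha(\epsilon)$.

Appendix C proves the theorem with families of distributions that are affine in a scalar $t$. The likelihood of one sample is then a polynomial of degree $m$ in $t$. Matching $m$ moments of two priors on $t$ makes the laws of the data identical and gives the grid term. Matching logarithmically many moments, on a shorter interval, gives the sampling term.

### 3.3 Adaptive Estimator

For distributions on $[0,1]$ we can sharpen the oracle bound and dispense with knowledge of $\alpha$. A vector of order statistics is bounded and monotone, so little of its energy lies at the frequencies where division by $\sqrt{\lambda_k}$ is costly.

We follow the two steps of Cai and Li (2026), screening small eigenvalues and then thresholding block energy. Two blocks suffice here:
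$$
B_0=\{k:\lambda_k\ge m^{-1/2}\},\qquad B_1=\{k:n^{-1/2}\le\lambda_k<m^{-1/2}\}.
$$
Set
$$
\hat Q=\sum_{k\in B_0}\hat\theta_ke_k+\mathbf 1\Big\{\sum_{k\in B_1}\hat\theta_k^2\ge n^{-1/3}\Big\}\sum_{k\in B_1}\hat\theta_ke_k .
$$
Let $\hat\nu$ have as quantile function the $L^2$ projection of $\hat Q$ onto the nondecreasing functions with values in $[0,1]$.

**Theorem 3.3 (Adaptive upper bound).** For every $\alpha\ge1/2$ and $R>0$,
$$
\sup_{P\in\mathcal B_\alpha(R)}\mathbb EW_2^2(\hat\nu,\nu_P)\lesssim n^{-1}+(m\log n)^{-\alpha}+m^{-2\alpha}.
$$

The proof is in Appendix B.

### 3.4 Discussion

The three theorems determine the minimax risks.

**Corollary 3.4 (Minimax rates on the line).** For $\alpha\ge1/2$,
$$
\mathcal R_{n,m}(\mathcal B_\alpha(R))\asymp\underbrace{n^{-1}}_{\rm I}+\underbrace{(m\log n)^{-\alpha}}_{\rm II}+\underbrace{m^{-2\alpha}}_{\rm III}.
$$
The same rate holds for $\mathcal S_\alpha(\epsilon)$ when $\alpha\ge1$. For $\mathcal P_\alpha(R,\sigma)$ it holds with $\log(e+n/m^\alpha)$ in place of $\log n$.

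**Phase transitions.** On a bounded interval there are three regimes:
$$
\mathcal R_{n,m}\asymp\begin{cases}m^{-2\alpha},&m\lesssim\log n,\\ (m\log n)^{-\alpha},&\log n\lesssim m\lesssim n^{1/\alpha}/\log n,\\ n^{-1},&m\gtrsim n^{1/\alpha}/\log n.\end{cases}
$$
The rates over $\mathcal B_\alpha$ and $\mathcal S_\alpha$ agree. Requiring every individual to be as smooth as the barycenter thus makes the problem no easier.

**Comparison with the empirical barycenter.** The barycenter of the empirical measures puts mass $1/m$ at each $Z_j$. Its squared distance from the uniform law is at least $1/(12m^2)$. It therefore needs $m\gtrsim\sqrt n$ to reach the rate $n^{-1}$, which is polynomially more than necessary when $\alpha>2$.

**Comparison with mean estimation.** For curves observed on a common grid, the rate is $n^{-1}+m^{-2\alpha}$ (Cai and Yuan, 2011). Term II has no counterpart there. It arises because the quantile level of an order statistic is random, with fluctuations of order $m^{-1/2}$. Up to a logarithm, it squares the value of $m$ needed for the dense regime.

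**Sampling allocation.** Under a budget $nm=N$, the best risk over $\mathcal B_\alpha(R)$ is of order $(N\log N)^{-\alpha/(\alpha+1)}$. It is attained at $m\asymp\{N/(\log N)^\alpha\}^{1/(\alpha+1)}$.

## 4 Distributions in Higher Dimensions

For $d\ge2$, barycenters need not be unique or stable. We assume that the transport maps from the barycenter are regular, as in Le Gouic et al. (2023).

**Assumption 1 (Regular transport maps).** For a fixed $\kappa>1$, we have $\mu=(\nabla\varphi)_\#\nu$, where:

1. $\nu$ is nonrandom and has a density on $[0,1]^d$ with values in $[\kappa^{-1},\kappa]$;
2. $\varphi$ is a random $C^2$ function on $\mathbb R^d$ with $\kappa^{-1}I\preceq\nabla^2\varphi\preceq\kappa I$;
3. $\nabla\varphi$ maps $[0,1]^d$ into itself, and $\mathbb E\nabla\varphi(x)=x$ there.

Let $\mathcal G_d(\kappa)$ be the class of such laws. Appendix D verifies that $\nu$ is the unique barycenter.

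### 4.1 Plug-in Estimator

Let $\hat\mu_i$ be the empirical measure of the $i$th sample. Let $\hat\nu_{\rm emp}$ minimize $\sum_iW_2^2(\cdot,\hat\mu_i)$ over distributions on $[0,1]^d$.

**Theorem 4.1 (Upper bound in higher dimensions).** Uniformly over $\mathcal G_d(\kappa)$,
$$
\mathbb EW_2^2(\hat\nu_{\rm emp},\nu_P)\lesssim n^{-1}+\begin{cases}m^{-1}\log^2(2m),&d=2,\\ m^{-2/d},&d\ge3.\end{cases}
$$

### 4.2 Lower Bound

The second term above is the error of estimating one distribution from its own sample. Since $nm$ points are available, one might expect a better estimator to replace it by $(nm)^{-2/d}$. The next theorem, proved in Appendix E, rules this out.

**Theorem 4.2 (Lower bound in higher dimensions).** For every $d\ge2$ and $\kappa>1$,
$$
\mathcal R_{n,m}(\mathcal G_d(\kappa))\gtrsim n^{-1}+m^{-2/d}\,(m\wedge\log n)^{-2+2/d}.
$$

### 4.3 Discussion

**Corollary 4.3 (Minimax rate in higher dimensions).** Up to logarithmic factors, $\mathcal R_{n,m}(\mathcal G_d(\kappa))$ is of order $n^{-1}+m^{-2/d}$.

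For $d\ge3$, the rate $n^{-1}$ is attained when $m\gtrsim n^{d/2}$, and it requires $m\gtrsim n^{d/2}/(\log n)^{d-1}$. The lower bound holds for $\kappa$ arbitrarily close to one. It therefore applies even when all densities are nearly uniform and all transport maps are close to the identity.

## 5 Discussion and Future Directions

Observing distributions through samples turns barycenter estimation into an inverse problem. On the line, smoothness of the barycenter reduces the required sample size per unit to about $n^{1/\alpha}$. Below that size, additional units help only logarithmically.

The result extends to regression with distributional responses. Let each unit carry a covariate that is uniform on $[0,1]^p$. Suppose the conditional laws lie in $\mathcal B_\alpha(R)$, and the conditional barycenter is $\beta$-Hölder in $W_2$ with $\beta\le1$ and a fixed constant. Then the minimax integrated risk is of order
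$$
n^{-2\beta/(2\beta+p)}+(m\log n)^{-\alpha}+m^{-2\alpha}.
$$
For the upper bound, apply Theorem 3.3 within cubes of side of order $n^{-1/(2\beta+p)}$. The class $\mathcal B_\alpha(R)$ is closed under mixing, and each cube holds order $n^{2\beta/(2\beta+p)}$ units except with exponentially small probability. For the lower bound, laws that ignore the covariate give the last two terms. Taking $\mu\in\{\delta_0,\delta_1\}$ gives binary regression and its classical rate.

Three questions remain. We have not determined the logarithmic factor for $d\ge2$. We have not treated densities of higher smoothness in those dimensions, where pooling may give a polynomial gain. Finally, our adaptive result requires bounded support, and on the whole line the cutoff uses $\alpha$.

## Appendix A. Preliminaries

Let $U_{(1)}\le\dots\le U_{(m)}$ be uniform order statistics. Define $B:L^2(0,1)\to\mathbb R^m$ by $(Bf)_j=\mathbb Ef(U_{(j)})$. Given $\mu_i$, the variable $X_{i(j)}$ is distributed as $Q_{\mu_i}(U_{(j)})$. Hence $\mathbb EZ=B\bar Q$.

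**Lemma A.1 (Singular values).** For $k<m$ we have $B^*\psi_k=\sqrt{\lambda_k}\,e_k$, so $\mathbb E\hat\theta_k=\theta_k$. Moreover, for $\tau\in(0,1]$,
$$
K(\tau):=\#\{k:\lambda_k\ge\tau\}\ge\tfrac12\min\{m,\sqrt{m\log(1/\tau)}\}.
$$

*Proof.* The beta density of $U_{(j)}$ gives
$$
(B^*z)(u)=\sum_jz_j\binom{m-1}{j-1}u^{j-1}(1-u)^{m-j}.
$$
The operator $B$ maps $u^k$ to $j(j+1)\cdots(j+k-1)/\{(m+1)\cdots(m+k)\}$. The operator $B^*$ maps $(j-1)\cdots(j-k)$ to $(m-1)\cdots(m-k)u^k$. Both therefore preserve the degree of polynomials of degree less than $m$.

By adjointness, $Be_k$ and $B^*\psi_k$ are orthogonal to all polynomials of lower degree. Thus $Be_k=s_k\psi_k$ and $B^*\psi_k=s_ke_k$ with the same $s_k>0$. Comparing leading coefficients gives $s_k^2=\lambda_k$.

For $l\le m/2$ we have $\log\frac{m+l}{m-l}\le4l/m$. Hence $\lambda_k\ge e^{-4k^2/m}$ for $k\le m/2$, which gives the bound on $K(\tau)$. ∎

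The Legendre operator $\mathcal Df=-(u(1-u)f')'$ satisfies $\mathcal De_k=k(k+1)e_k$. Integration by parts and Bessel's inequality give, for locally absolutely continuous $f\in L^2$,
$$
\sum_kk(k+1)\langle f,e_k\rangle^2\le\int_0^1u(1-u)f'(u)^2du. \tag{A.1}
$$
Its discrete analogue is
$$
z\mapsto\big[(j-1)(m-j+1)(z_j-z_{j-1})-j(m-j)(z_{j+1}-z_j)\big]_{j=1}^m .
$$
This operator is symmetric and maps $j^k$ to $k(k+1)j^k$ plus terms of lower degree. Its eigenvectors are therefore the $\psi_k$, and
$$
\sum_kk(k+1)\langle z,\psi_k\rangle_m^2=\frac1m\sum_{j=1}^{m-1}j(m-j)(z_{j+1}-z_j)^2. \tag{A.2}
$$

**Lemma A.2 (Tails of monotone functions).** Let $K\ge1$ and $0<w\le1$.

(i) If $f:(0,1)\to[0,1]$ is nondecreasing and vanishes on $(0,1-w)$, then $\mathcal T_K(f)\le4\sqrt w/K$.

(ii) If $z\in[0,1]^m$ is nondecreasing, then $\sum_{k\ge K}\langle z,\psi_k\rangle_m^2\le4/K$.

*Proof.* By convexity it suffices to treat a single unit step.

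For (i), compare $f=\mathbf 1\{u>u_0\}$, where $u_0\ge1-w$, with $g=1\wedge\{(u-u_0)_+/\ell\}$. We have $\|f-g\|^2\le\ell$, and (A.1) gives $\mathcal T_K(g)\le w/(\ell K^2)$. Take $\ell=\sqrt w/K$.

For (ii), compare $z_j=\mathbf 1\{j>j_0\}$ with $g_j=1\wedge\{(j-j_0)_+/\ell\}$, where $\ell=\lceil m/K\rceil$. Then $\|z-g\|_m^2\le(\ell-1)/m\le1/K$. By (A.2), the tail sum of $g$ is at most $m/(4\ell K^2)\le1/K$. ∎

## Appendix B. Upper Bounds on the Line

Projection onto a closed convex set containing $\bar Q$ cannot increase the error. We therefore bound the error before projection.

### B.1 Proof of Theorem 3.1

Sorting preserves a sum of squares, so
$$
n\,\mathbb E\|Z-\mathbb EZ\|_m^2\le\mathbb E(X_{11}-\theta_0)^2=\mathbb E\|Q_\mu-\bar Q\|^2+\mathcal T_1(\bar Q)\le\sigma^2+R^2.
$$
By Lemma A.1 and (1), the risk is at most $(\sigma^2+R^2)/(n\tau)+R^2K(\tau)^{-2\alpha}$. This proves the first claim. For the second,
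$$
\Lambda^{1/2}/n=(e/n+m^{-\alpha})\Lambda^{-1/2}\lesssim n^{-1}+(m\log\Lambda)^{-\alpha}.\qquad∎
$$

### B.2 Proof of Theorem 3.3

Write $b_{n,m}=(m\log n)^{-\alpha}+m^{-2\alpha}$.

**Step 1: the first block.** For $k\le\sqrt m/2$ we have $\lambda_k\ge e^{-1}$, so these coefficients contribute at most $e/n$. For the other $k\in B_0$ we have $\lambda_k^{-1}\le\sqrt m$. Lemma A.2(ii), applied to the order statistics of one unit, bounds their total variance by
$$
\frac{\sqrt m}{n}\cdot\frac8{\sqrt m}=\frac8n .
$$

**Step 2: screened coefficients.** Every $k\notin B_0\cup B_1$ has $\lambda_k<n^{-1/2}$. These coefficients contribute at most $R^2K(n^{-1/2})^{-2\alpha}\lesssim b_{n,m}$.

**Step 3: the thresholded block.** Put
$$
\Theta=\sum_{k\in B_1}\theta_k^2,\qquad \Delta=\sum_{k\in B_1}(\hat\theta_k-\theta_k)^2,\qquad \gamma=n^{-1/3}.
$$
The error on $B_1$ is $\Delta$ if the block is kept and $\Theta$ otherwise.

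Suppose $\Delta\le\gamma/4$. Keeping the block then implies $\Theta\ge\gamma/4$, and dropping it implies $\Theta\le9\gamma/4$. If instead $\Delta>\gamma/4$, dropping the block implies $\Theta\le9\Delta$. In all cases the error is at most
$$
\tfrac94(\Theta\wedge\gamma)+9\Delta\mathbf 1\{\Delta>\gamma/4\}.
$$

We have $\Delta\le\sqrt n\,\|Z-\mathbb EZ\|_m^2$. Since $Z$ averages independent vectors of norm at most one, the bounded differences inequality gives $\mathbb E\|Z-\mathbb EZ\|_m^8\lesssim n^{-4}$. Hence
$$
\mathbb E\,\Delta\mathbf 1\{\Delta>\gamma/4\}\le(4/\gamma)^3\,\mathbb E\Delta^4\lesssim n^{-1}.
$$

If $m<n^{1/(6\alpha)}$, then $\gamma\le m^{-2\alpha}$. Otherwise $\log m\gtrsim\log n$, and $\Theta\le R^2K(m^{-1/2})^{-2\alpha}\lesssim b_{n,m}$. Thus $\Theta\wedge\gamma\lesssim b_{n,m}$. Adding the three contributions completes the proof. ∎

## Appendix C. Lower Bounds on the Line

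We use Le Cam's method in the following form. If $P_+,P_-\in\mathcal C$ generate data laws at total variation distance at most $1/2$, then $\mathcal R_{n,m}(\mathcal C)\ge W_2^2(\nu_{P_+},\nu_{P_-})/16$.

### C.1 Prior distributions

**Lemma C.1 (Moment matching).** Let $L\ge1$ be an integer, $A>0$ and $h=A/L$. There are symmetric probability measures $\pi_\pm$ on $[-A,A]$, with expectations $\mathbb E_\pm$, such that:

(i) their moments agree up to order $L$;

(ii) $\pi_+(\{0\})\ge1/2$ and $\pi_-((-h,h))=0$;

(iii) $\mathbb E_+\cos\omega t-\mathbb E_-\cos\omega t\ge1/4$ for some $\omega\in[0,12/h]$.

*Proof.* Let $F(x)=L^{-1}|\sum_{l=0}^{L-1}e^{\mathrm ilx}|^2$ be the Fejér kernel, and let $x_j=\pi j/(2L)$ for $0\le j<4L$. Put mass $F(x_j)/(2L)$ at $A\sin x_j$, using even $j$ for $\pi_+$ and odd $j$ for $\pi_-$.

Each of the two grids averages trigonometric polynomials of degree less than $2L$ exactly. Since $F$ has degree $L-1$ and mean one, both measures have mass one and (i) holds. Part (ii) follows from $F(0)=L$ and $\sin(\pi/(2L))\ge1/L$.

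For (iii), write $(1-|t|/h)_+=\int\cos(yt/h)\,g(y)\,dy$, where $g(y)=(1-\cos y)/(\pi y^2)$ is a probability density. By (ii), the expectation of the left side under $\pi_+$ exceeds that under $\pi_-$ by at least $1/2$. The region $|y|>12$ contributes at most $2/(3\pi)<1/4$ to this difference. Some $|y|\le12$ therefore gives (iii). ∎

Fix a smooth function $S$ that is supported in $[1/8,7/8]$ and equals one on $[1/4,3/4]$. Put $v=\|S'\|^2$. Choose $0<A_0\le1/32$ with $A_0\|S'\|_\infty\le1/2$ and $evA_0^2\le1/4$.

For $|t|\le A_0$, let $\eta_t$ be the law on $[0,1]$ with distribution function $x+tS(x)$, and let $G_t$ be its quantile function. Then $G_t$ is the identity outside $[1/8,7/8]$, and $\|G_t-\mathrm{id}\|_{C^q}\lesssim|t|$ for each fixed $q$. Also,
$$
G_t(u)=u-t\quad\text{whenever }u-t\in[1/4,3/4]. \tag{C.1}
$$

**Lemma C.2 (Indistinguishability).** Let $A\le A_0$ and $0<w\le1$. Let $\mu_t=(1-w)\zeta+wM\eta_t$, where the probability measure $\zeta$ and the Markov kernel $M$ do not depend on $t$. The two mixtures $\int\mu_t^{\otimes m}\pi_\pm(dt)$ coincide if $L\ge m$. If $mwA^2\le A_0^2L$, their total variation distance is at most $2^{-L}$.

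*Proof.* By data processing we may take $\mu_t=(1-w)\delta_*+w\eta_t$, where $*$ is an extra point. Its density with respect to $\mu_0$ is $1+tg$, with $g=S'$ on $[0,1]$ and $g(*)=0$. Under $\mu_0$, the function $g$ has mean zero and variance $wv$.

Expand $\prod_{j\le m}(1+tg(x_j))$ into orthogonal products. The squared $L^2(\mu_0^{\otimes m})$ distance between the mixture densities equals
$$
\sum_{j=L+1}^m\binom mj(wv)^j\,(\mathbb E_+t^j-\mathbb E_-t^j)^2 .
$$
The sum is empty if $L\ge m$. Under the second condition it is at most
$$
4\sum_{j>L}(emwvA^2/j)^j\le4\sum_{j>L}4^{-j}\le\tfrac43\,4^{-L}.
$$
Total variation is at most half the $L^2$ distance. ∎

We also fix a smooth $\chi$ that is supported in $[1/4,3/4]$ and equals one on $[3/8,5/8]$. Below, $c>0$ is a sufficiently small constant.

### C.2 The dense term

Let $\mu$ take two fixed values with probabilities $(1\pm\epsilon_n)/2$ and $(1\mp\epsilon_n)/2$, where $\epsilon_n=1/(4\sqrt n)$. By Pinsker's inequality, the two experiments are at total variation distance at most $1/2$, even if the $\mu_i$ are observed. The distance between their barycenters is $\epsilon_n$ times the distance between the two values.

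For $\mathcal P_\alpha$ and $\mathcal B_\alpha$, use $\delta_0$ and $\delta_c$. For $\mathcal S_\alpha$, use the quantile functions $\mathrm{id}$ and $\mathrm{id}+c\chi$. Each choice gives a lower bound of order $n^{-1}$.

### C.3 Proof of Theorem 3.2 for $\mathcal B_\alpha$ and $\mathcal P_\alpha$

**Step 1: construction.** Let $\Gamma$ be smooth and nondecreasing, with $\Gamma=0$ on $(-\infty,-1/4]$ and $\Gamma=1$ on $[1/4,\infty)$. For $a>0$ and $p,w\in(0,1]$, put
$$
\mu_t=(1-w)\delta_0+w\,\mathrm{Law}\Big\{\frac ap\,\Gamma\Big(\frac{X-1/2}h\Big)\Big\},\qquad X\sim\eta_t .
$$
Under $P_\pm$, let $\mu=\delta_0$ with probability $1-p$, and otherwise let $\mu=\mu_t$ with $t\sim\pi_\pm$.

By (C.1), $\mu_t$ has quantile function $(a/p)f_t$, where
$$
f_t(u)=\Gamma\Big(\frac{u-u_t}{wh}\Big),\qquad u_t=1-\frac w2+wt .
$$
The two barycenters have quantile functions $\bar Q_\pm=a\,\mathbb E_\pm f_t$. Set $\varrho=\sqrt w\,h$ and define $a$ by
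$$
a^2wh=c\varrho^{2\alpha}.
$$

**Step 2: smoothness.** Lemma A.2(i) gives $\mathcal T_K(f_t)\le4wh(\varrho K)^{-1}$.

In the variable $y=(u-u_t)/(wh)$, the Legendre operator is $-\varrho^{-2}\partial_y\{w^{-1}u(1-u)\partial_y\}$. On $|y|\le1/4$, the coefficient $w^{-1}u(1-u)$ and its derivatives in $y$ are bounded by absolute constants. For an integer $q\ge\alpha/2$, the function $\mathcal D^qf_t$ is therefore $O(\varrho^{-2q})$, and it vanishes outside an interval of length $wh/2$. Consequently
$$
\mathcal T_K(f_t)\le K^{-4q}\|\mathcal D^qf_t\|^2\lesssim wh(\varrho K)^{-4q}.
$$

Since $1\le2\alpha\le4q$, the two bounds together give $\mathcal T_K(f_t)\lesssim wh(\varrho K)^{-2\alpha}$. By convexity, both $\bar Q_\pm$ satisfy (1) for small $c$.

**Step 3: separation.** Now let $y=(u-u_0)/(wh)$. By Lemma C.1(ii), $\bar Q_-$ is constant on $|y|\le3/4$, while $\bar Q_+$ increases by at least $a/2$ across $|y|\le1/4$. By monotonicity, the two functions differ by at least $a/4$ throughout $y\in[-3/4,-1/4]$ or throughout $y\in[1/4,3/4]$. Thus
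$$
\|\bar Q_+-\bar Q_-\|^2\ge a^2wh/32=c\varrho^{2\alpha}/32 .
$$

**Step 4: bounded support.** Take
$$
w=p=1,\qquad L=m\wedge\lceil\log_2(2n)\rceil,\qquad A=A_0\sqrt{L/m}.
$$
Then $a^2=ch^{2\alpha-1}\le1$, so $P_\pm\in\mathcal B_\alpha(R)$. By Lemma C.2, the data laws either coincide or are at distance at most $n2^{-L}\le1/2$. Since $\varrho=A_0(mL)^{-1/2}$, the risk is at least a constant times
$$
(mL)^{-\alpha}\asymp(m\log n)^{-\alpha}+m^{-2\alpha}.
$$

**Step 5: the whole line.** Take
$$
L=m\wedge\lceil8\log\Lambda\rceil,\qquad w=L/m,\qquad A=A_0,\qquad p=a^2w/\sigma^2 .
$$
Again $\varrho=A_0(mL)^{-1/2}$. We have
$$
\sigma^2p=c\sqrt w\,\varrho^{2\alpha-1}=c\varrho^{2\alpha}L/A_0,
$$
so $p\le1\wedge(Lm^{-\alpha})$ for small $c$. Moreover,
$$
\mathbb EW_2^2(\mu,\nu_{P_\pm})\le\mathbb E\|Q_\mu\|^2\le a^2w/p=\sigma^2 .
$$
Hence $P_\pm\in\mathcal P_\alpha(R,\sigma)$.

The data laws coincide if $L=m$. Otherwise $L\ge8\log\Lambda\ge8$, and their distance is at most
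$$
np\,2^{-L}\le\Lambda L2^{-L}\le\Lambda2^{-L/2}\le1/2 .
$$
The risk is therefore at least a constant times $(mL)^{-\alpha}\asymp(m\log\Lambda)^{-\alpha}+m^{-2\alpha}$. Together with Section C.2, this proves both bounds. ∎

**Remark.** For $\alpha=1$, the alternatives satisfy $J_2(\nu_{P_\pm})\lesssim a^2/h=c$. The lower bound thus holds over the smaller class defined by $J_2\le R^2$.

The alternatives can also be made absolutely continuous. Replace the value $\mu=\delta_0$ by $\mathrm{Unif}[0,s]$. In $\mu_t$, replace $\delta_0$ by $\mathrm{Unif}[0,s(1-w)]$ and add $s(1-w+wX)$ to the second component. Lemma C.2 still applies, and each quantile function changes by $s$ times a smooth function. All the bounds persist for sufficiently small $s>0$.

### C.4 Proof of Theorem 3.2 for $\mathcal S_\alpha$

With $\omega$ from Lemma C.1, let $V(x)=\chi(x)\cos\{\omega(x-1/2)\}$. Then $\|V\|_{C^\alpha}\lesssim h^{-\alpha}$, and (C.1) gives $V(G_t(u))=V(u-t)$ for all $u$.

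Let $I=[7/16,9/16]$. For $u\in I$, symmetry of the priors gives
$$
\mathbb E_\pm V(u-t)=\cos\{\omega(u-1/2)\}\,\mathbb E_\pm\cos\omega t .
$$
Since $\int_I\cos^2\{\omega(u-1/2)\}\,du\ge1/32$ for every $\omega$, Lemma C.1(iii) yields
$$
\int_I\big|\mathbb E_+V(u-t)-\mathbb E_-V(u-t)\big|\,du\ge1/128. \tag{C.2}
$$

Take $L=m\wedge\lceil\log_2(2n)\rceil$ and $A=A_1\sqrt{L/m}$, with $A_1\le A_0$. Let $\mu_t$ be the image of $\eta_t$ under $x\mapsto x+ch^\alpha V(x)$, which is increasing for small $c$ because $\alpha\ge1$. Its quantile function is
$$
G_t(u)+ch^\alpha V(u-t).
$$
For small $c$ and $A_1$, this is within $\epsilon$ of the identity in $C^\alpha$. Drawing $t\sim\pi_\pm$ therefore defines two members of $\mathcal S_\alpha(\epsilon)$.

On $I$ we have $\mathbb E_\pm G_t(u)=u$, so (C.2) gives $\|\bar Q_+-\bar Q_-\|\ge ch^\alpha/128$. By Lemma C.2 with $w=1$, the data laws are at distance at most $1/2$. Since $h\asymp(mL)^{-1/2}$, Le Cam's method and Section C.2 finish the proof. ∎

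## Appendix D. Upper Bound in Higher Dimensions

**Step 1: a stability identity.** Let $\varphi^*$ be the convex conjugate of $\varphi$. For $y=\nabla\varphi(x')$,
$$
\tfrac12|x-y|^2=\{\tfrac12|x|^2-\varphi(x)\}+\{\tfrac12|y|^2-\varphi^*(y)\}+\{\varphi(x)-\varphi(x')-y\cdot(x-x')\}.
$$
The last bracket lies between $|x-x'|^2/(2\kappa)$ and $\kappa|x-x'|^2/2$. Minimizing over couplings gives, for distributions $\xi,\xi'$ on the cube,
$$
\tfrac12W_2^2(\xi,(\nabla\varphi)_\#\xi')=\int(\tfrac12|x|^2-\varphi)\,d\xi+C(\varphi,\xi')+D, \tag{D.1}
$$
where $C(\varphi,\xi')$ does not depend on $\xi$ and
$$
\frac1{2\kappa}W_2^2(\xi,\xi')\le D\le\frac\kappa2W_2^2(\xi,\xi').
$$

Normalize $\varphi(0)=0$, so that $\mathbb E\varphi(x)=|x|^2/2$ on the cube. Taking $\xi'=\nu$ and expectations in (D.1) shows that $\nu$ is the unique barycenter on the cube. Projection onto the cube shows that no barycenter has mass outside it.

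**Step 2: the basic inequality.** Write $\hat\mu_i=(\nabla\varphi_i)_\#\nu_i^\circ$, where $\nu_i^\circ$ is the empirical measure of $m$ independent draws from $\nu$. Put
$$
W=W_2(\hat\nu_{\rm emp},\nu),\qquad E^2=\frac1n\sum_iW_2^2(\nu_i^\circ,\nu),\qquad F(x)=\frac1n\sum_i\nabla\varphi_i(x)-x .
$$
Compare the objective at $\hat\nu_{\rm emp}$ and at $\nu$ using (D.1). The triangle inequality gives
$$
\frac1{2\kappa}\Big(\frac{W^2}2-E^2\Big)\le\frac\kappa2E^2+\|F\|_\infty W,
$$
with the supremum taken over the cube. Hence $W^2\lesssim E^2+\|F\|_\infty^2$.

**Step 3: the dense term.** At each point of the cube, $F$ and $\nabla F$ are averages of bounded, centered, independent variables. Morrey's inequality gives
$$
\mathbb E\|F\|_\infty^{2d}\lesssim\int_{[0,1]^d}\mathbb E\big(|F|^{2d}+|\nabla F|^{2d}\big)\lesssim n^{-d}.
$$
Thus $\mathbb E\|F\|_\infty^2\lesssim n^{-1}$.

**Step 4: the sampling term.** This estimate is standard (compare Niles-Weed and Berthet, 2022), and we recall the argument. Peyre (2018, Theorem 1) proves
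$$
W_2(\xi,\xi')\le2\sup\Big\{\int f\,d(\xi'-\xi):\int|\nabla f|^2d\xi\le1\Big\}.
$$
Let $\Pi_j$ average over dyadic cubes of side $2^{-j}$. It moves any distribution by at most $\sqrt d\,2^{-j}$ in $W_2$. Poincaré's inequality and a variance calculation give
$$
\|(\Pi_j-\Pi_{j-1})f\|_{L^2}\lesssim2^{-j}\|\nabla f\|_{L^2},\qquad\mathbb E\|\Pi_j(\nu_1^\circ-\nu)\|_{L^2}^2\le2^{jd}/m .
$$
Apply Peyre's inequality with $\xi=\Pi_J\nu$, whose density is at least $1/\kappa$, and $\xi'=\Pi_J\nu_1^\circ$. We obtain
$$
(\mathbb EE^2)^{1/2}\lesssim2^{-J}+m^{-1/2}\sum_{j=1}^J2^{j(d/2-1)}.
$$
Choosing $2^J\asymp m^{1/d}$ proves Theorem 4.1. ∎

## Appendix E. Lower Bound in Higher Dimensions

**Step 1: radial profiles.** Take $L=m\wedge\lceil\log_2(2n)\rceil$, a small constant $A\le A_0$, and $h=A/L$. With $V$ as in Section C.4, define
$$
Q_t(u)=G_t(u)^{1/d}+chV(u-t),\qquad\bar Q_\pm=\mathbb E_\pm Q_t .
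$$
For small $c$, the map $x\mapsto x^{1/d}+chV(x)$ is increasing, and $Q_t$ is the quantile function of the image of $\eta_t$ under it. The functions $Q_t$ and $\bar Q_\pm$ equal $u^{1/d}$ outside $[1/8,7/8]$. On that interval they are within $O(c+A)$ of $u^{1/d}$ in $C^1$.

For $u\in I$, expand $(u-t)^{1/d}$ in powers of $t/u$. The coefficients are bounded by one, and the first $L$ moments match. Therefore
$$
\big|\mathbb E_+(u-t)^{1/d}-\mathbb E_-(u-t)^{1/d}\big|\le2\sum_{j>L}(3A)^j\le36Ah .
$$
If $A$ is small enough relative to $c$, then (C.2) gives
$$
\|\bar Q_+-\bar Q_-\|_{L^1}\ge ch/256. \tag{E.1}
$$

**Step 2: the populations.** Let $J=\lceil(m/L)^{1/d}\rceil$ and divide $[0,1]^d$ into $J^d$ equal cubes. Their inscribed balls have centers $z_b$, radius $r=1/(2J)$ and common volume $w$. We have $w\asymp J^{-d}$ and $w\le L/m$.

For $s\in\{+,-\}^{J^d}$, draw $t_b\sim\pi_{s_b}$ independently. Let $\mu$ equal Lebesgue measure on the part of the cube outside the balls. On ball $b$, let it equal $w$ times the law of
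$$
z_b+rQ_{t_b}(U)\,\vartheta,
$$
where $U$ is uniform on $[0,1]$ and $\vartheta$ is an independent uniform unit vector. Call the law of this random measure $P_s$. Define the nonrandom measure $\nu_s$ in the same way, with $\bar Q_{s_b}$ in place of $Q_{t_b}$.

**Step 3: membership in the class.** Put $g_b=Q_{t_b}\circ\bar Q_{s_b}^{-1}$, extended as the identity beyond $1$. This function is smooth, equals the identity near $0$ and $1$, and satisfies $\mathbb Eg_b=\mathrm{id}$. Define
$$
\varphi(x)=\frac{|x|^2}2-r^2\sum_b\int_{|x-z_b|/r}^\infty\{g_b(y)-y\}\,dy .
$$
The map $\nabla\varphi$ fixes points outside the balls and sends normalized radius $y$ to $g_b(y)$ in ball $b$. It preserves the cube, pushes $\nu_s$ to $\mu$, and has expectation equal to the identity.

In ball $b$, the eigenvalues of $\nabla^2\varphi$ are $g_b'(y)$ and $g_b(y)/y$. The density of $\nu_s$ at normalized radius $\bar Q_{s_b}(u)$ is $1/(\bar Q_{s_b}^d)'(u)$. By Step 1, all these quantities are $1+O(c+A)$. For small $c$ and $A$ we conclude that $P_s\in\mathcal G_d(\kappa)$, with barycenter $\nu_s$.

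**Step 4: indistinguishability.** Suppose $s$ and $s'$ differ only at $b$. Given the shifts in the other balls, $\mu$ has the form required by Lemma C.2, and $mwA^2\le A_0^2L$. The laws of one sample therefore coincide if $L=m$, and otherwise are at distance at most $2^{-L}$. The laws of all $n$ samples are at distance at most $1/2$.

**Step 5: separation.** By Kantorovich–Rubinstein duality, there is a $1$-Lipschitz function $f$ on $[0,1]$ with $f(1)=0$ and
$$
\int_0^1\{f(\bar Q_+)-f(\bar Q_-)\}\,du=\|\bar Q_+-\bar Q_-\|_{L^1}.
$$
Let $f_b(x)=rf(|x-z_b|/r)$ on ball $b$ and $f_b=0$ elsewhere. Every sum $\sum_b\pm f_b$ is $1$-Lipschitz. Hence, for any estimator $\hat\nu$,
$$
W_2(\hat\nu,\nu_s)\ge W_1(\hat\nu,\nu_s)\ge\sum_b\Big|\int f_b\,d\hat\nu-\int f_b\,d\nu_s\Big|.
$$

The integral $\int f_b\,d\nu_s$ depends only on $s_b$. By (E.1), its two values differ by at least $wrch/256$. Assouad's lemma and Step 4 give
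$$
\max_s\mathbb EW_2(\hat\nu,\nu_s)\gtrsim J^dwrh\asymp rh .
$$
By Jensen's inequality, the minimax risk is at least a constant times
$$
r^2h^2\asymp m^{-2/d}L^{-2+2/d}\asymp m^{-2/d}(m\wedge\log n)^{-2+2/d}.
$$

**Step 6: the dense term.** Use a single ball, with the two radial profiles $u^{1/d}$ and $u^{1/d}+c\chi(u)$ chosen with the probabilities of Section C.2. The argument of Step 3 places both populations in $\mathcal G_d(\kappa)$. The duality argument of Step 5 separates their barycenters by a constant times $n^{-1/2}$. Le Cam's method gives the term $n^{-1}$ and completes the proof of Theorem 4.2. ∎

## References

Agueh, M. and Carlier, G. (2011). Barycenters in the Wasserstein space. *SIAM J. Math. Anal.* 43.

Bachoc, F., Béthune, L., González-Sanz, A. and Loubes, J.-M. (2023). Improved learning theory for kernel distribution regression with two-stage sampling. arXiv:2308.14335.

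Bigot, J., Gouet, R., Klein, T. and López, A. (2018). Upper and lower risk bounds for estimating the Wasserstein barycenter of random measures on the real line. *Electron. J. Stat.* 12.

Cai, T. T. and Li, Y. (2026). The cost of discretization in functional linear regression: minimax rates and adaptation. arXiv:2607.09350.

Cai, T. T. and Low, M. G. (2011). Testing composite hypotheses, Hermite polynomials and optimal estimation of a nonsmooth functional. *Ann. Statist.* 39.

Cai, T. T. and Yuan, M. (2011). Optimal estimation of the mean function based on discretely sampled functional data: phase transition. *Ann. Statist.* 39.

Carlier, G., Delalande, A. and Mérigot, Q. (2024). Quantitative stability of barycenters in the Wasserstein space. *Probab. Theory Related Fields* 188.

Chewi, S., Maunu, T., Rigollet, P. and Stromme, A. (2020). Gradient descent algorithms for Bures–Wasserstein barycenters. *COLT*.

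Derriennic, M.-M. (1981). Sur l'approximation de fonctions intégrables sur [0,1] par des polynômes de Bernstein modifiés. *J. Approx. Theory* 31.

Hosking, J. R. M. (1990). L-moments: analysis and estimation of distributions using linear combinations of order statistics. *J. R. Stat. Soc. B* 52.

Le Gouic, T. and Loubes, J.-M. (2017). Existence and consistency of Wasserstein barycenters. *Probab. Theory Related Fields* 168.

Le Gouic, T., Paris, Q., Rigollet, P. and Stromme, A. (2023). Fast convergence of empirical barycenters in Alexandrov spaces and the Wasserstein space. *J. Eur. Math. Soc.* 25.

Lepski, O., Nemirovski, A. and Spokoiny, V. (1999). On estimation of the $L_r$ norm of a regression function. *Probab. Theory Related Fields* 113.

Manole, T., Balakrishnan, S., Niles-Weed, J. and Wasserman, L. (2024). Plugin estimation of smooth optimal transport maps. *Ann. Statist.* 52.

Niles-Weed, J. and Berthet, Q. (2022). Minimax estimation of smooth densities in Wasserstein distance. *Ann. Statist.* 50.

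Panaretos, V. M. and Zemel, Y. (2016). Amplitude and phase variation of point processes. *Ann. Statist.* 44.

Peng, J. et al. (2026). Estimating the Wasserstein barycenter of one-dimensional distributions under sparse sampling. Preprint.

Petersen, A. and Müller, H.-G. (2019). Fréchet regression for random objects with Euclidean predictors. *Ann. Statist.* 47.

Peyre, R. (2018). Comparison between $W_2$ distance and $\dot H^{-1}$ norm, and localization of Wasserstein distance. *ESAIM Control Optim. Calc. Var.* 24.

Sillitto, G. P. (1969). Derivation of approximants to the inverse distribution function of a continuous univariate population from the order statistics of a sample. *Biometrika* 56.

Szabó, Z., Sriperumbudur, B. K., Póczos, B. and Gretton, A. (2016). Learning theory for distribution regression. *J. Mach. Learn. Res.* 17.

Tian, K., Kong, W. and Valiant, G. (2017). Learning populations of parameters. *NeurIPS*.

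Vinayak, R. K., Kong, W., Valiant, G. and Kakade, S. (2019). Maximum likelihood estimation for learning populations of parameters. *ICML*.

Yan, S. and Yao, F. (2026). Functional linear regression from sparse to dense designs: a pooling-ridge method and minimax optimality. arXiv:2608.25468.

Zemel, Y. and Panaretos, V. M. (2019). Fréchet means and Procrustes analysis in Wasserstein space. *Bernoulli* 25.

Zhou, Y. and Müller, H.-G. (2024). Wasserstein regression with empirical measures and density estimation for sparse data. *Biometrics* 80.
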